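\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CF{{\mathcal F}}
\newcommand\CO{{\mathcal O}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\av{\operatorname{av}}
\newcommand\id{\operatorname{id}}
\newcommand\one{{\mathbf 1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Invariant reflection multiarrangements are hereditarily free}
\author{Claude}
\date{Autonomous unpublished manuscript}

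\begin{abstract}
Let $W$ be a finite complex reflection group with reflection arrangement $\CA$.
Hoge and R\"ohrle completed the proof of a conjecture of Orlik and Terao,
according to which all restrictions of $\CA$ are free.
We extend this theorem to multiarrangements: for every $W$-invariant
multiplicity $m$, the multiarrangement $(\CA,m)$ and all of its iterated
Euler restrictions are free. We also determine the exponents.

An example in type $D_4$ shows that the invariance of $m$ cannot be replaced by
the freeness of $(\CA,m)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite complex reflection group on $V=\BBC^\ell$, and let
$\CA=\CA(W)$ be the set of its reflecting hyperplanes. This arrangement is free,
by a theorem of Terao \cite{terao:unitary}. Orlik and Terao conjectured that it is
even \emph{hereditarily free}, that is, that the restriction $\CA^X$ to any flat
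$X$ is free \cite[Conj.~6.90]{orlikterao:book}. They proved this for the infinite
series, for Coxeter groups and for $\dim X\le 3$
\cite{orlikterao:book, orlikterao:coxeter}, and Douglass \cite{douglass} treated
Weyl groups uniformly. Hoge and R\"ohrle \cite{hogeroehrle} finished the proof by
settling the remaining cases in $G_{33}$ and $G_{34}$.

Ziegler \cite{ziegler} extended the notion of freeness to multiarrangements
$(\CA,m)$. The matching notion of restriction to a hyperplane $H$ is the
\emph{Euler restriction} $(\CA^H,m^*)$ of Abe, Terao and Wakefield \cite{atw}.
We call $(\CA,m)$ \emph{hereditarily free} if it is free, and so is every
multiarrangement obtained from it by successive Euler restrictions.
For $m\equiv1$ this is the notion of Orlik and Terao. Thus the theorem of
Hoge and R\"ohrle is the case $m\equiv 1$ of our main result.

\begin{theorem}
\label{main}
Let $W$ be a finite complex reflection group, and let
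$m\colon\CA(W)\to\BBZ_{>0}$ be constant on $W$-orbits.
Then the multiarrangement $(\CA(W),m)$ is hereditarily free.
\end{theorem}

Nothing is lost by taking $m$ positive, since the support of an invariant
multiplicity is again a reflection arrangement. On the other hand, a free
multiplicity on a reflection arrangement need not be hereditarily free; see
Example \ref{ex:d4}.

Theorem \ref{main} reduces to irreducible groups, and all multiarrangements of
dimension at most $2$ are free. So the restrictions that matter have dimension at
least $3$ and come from groups of rank at least $4$. We describe them explicitly.
Let $e_H$ be the order of the pointwise stabilizer of $H\in\CA$, and set
\begin{equation}
\label{eq:Ok}
\CO:=\{H\in\CA\mid m(H)\equiv1 \bmod e_H\},\qquad
\kappa:=\frac1\ell\Big(\sum_{H\in\CA}m(H)-|\CO|\Big).
\end{equation}
For $p<r$ and $\ell\ge3$, the groups $G(r,p,\ell)$ and $G(r,1,\ell)$ have the same
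arrangement and the same orbits on it, so among these we only consider $p=1$.

\begin{theorem}
\label{exponents}
Let $W$ be irreducible of rank $\ell\ge4$, with the convention just made, and let
$m$ be as in Theorem \ref{main}. Let $X$ be a flat of dimension $d\ge3$.
Then all sequences of Euler restrictions from $V$ to $X$ give the same
multiplicity on $\CA^X$. Its exponents are as follows.
\begin{itemize}
\item[(i)] If $\CO=\varnothing$, they are all equal to $\kappa$.
\item[(ii)] If $\CO=\CA$, they are $\kappa+\exp\CA^X$, except in case {\rm(iii)}.
\item[(iii)] If $W=G_{31}$ and $m\equiv3\bmod4$, they are $\kappa+\{7,11,19,23\}$
for $X=V$, and $\kappa+\{7,11,19\}$ for $X\in\CA$.
\item[(iv)] If $W=F_4$ and $\CO$ is a single orbit, they are $\kappa+\{1,3,3,5\}$
for $X=V$, $\kappa+\{1,3,3\}$ for $X\in\CO$, and $\kappa+\{1,3,5\}$ for
$X\in\CA\setminus\CO$.
\item[(v)] Let $W=G(r,1,\ell)$ with $r\ge2$. Let $m$ take the value $a$ on the
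coordinate hyperplanes and $b$ on the others. Define $\lambda\in\{1,\dots,r\}$ by
$\lambda\equiv a-1\bmod r$, and let
$\sigma:=a-\lambda+r(\ell-1)\lfloor b/2\rfloor$.
If $b$ is even, all exponents are equal to $\sigma+\lambda$. If $b$ is odd, they are
\[
\sigma+\{r,\,2r,\,\dots,\,(d-1)r,\ \lambda_1+\dots+\lambda_d\}.
\]
Here all $\lambda_i$ are equal to $r$ if some coordinate vanishes on $X$.
Otherwise $\lambda_i=\min(r,n_i\lambda)$, where $n_1,\dots,n_d$ are the sizes of the
classes of coordinates that are proportional on $X$.
\end{itemize}
\end{theorem}

Earlier work is mostly concerned with the case $X=V$. For Coxeter groups, freeness
is due to Terao \cite{terao:multi} for constant $m$, and to Abe, Terao and Wakamiko
\cite{atwakamiko} for invariant $m$. Hoge, Mano, R\"ohrle and Stump \cite{hmrs}
treated the monomial groups and, for well-generated groups, the multiplicities
$je_H$ and $je_H+1$. Abe, Enomoto, Feigin and Yoshinaga \cite{aefy} proved freeness
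for every $W$, provided that $m(H)\equiv0 \bmod e_H$ for all $H$, or that
$m(H)\equiv1\bmod e_H$ for all $H$.

For proper flats, the closest work is that of Douvropoulos \cite{douvropoulos} and of
Douvropoulos and Bernardi \cite{douvropoulosbernardi}, who constructed non-constant
free multiplicities on the restrictions of Weyl arrangements. The multiplicities
given by Coxeter numbers of parabolic subgroups, which arise below when $W$ is real
and $m$ is constant, go back to their work. Euler restrictions within one family of
monomial multiarrangements also occur in \cite[\S6]{dotsenko}.

Our proof starts by lowering $m$ by one on $\CO$. The resulting module of
derivations has a basis of constant degree $\kappa$, which spans a representation
$V'$ of $W$. This step adapts the Dunkl operator and Knizhnik--Zamolodchikov
arguments of Opdam \cite{opdam} and of Berest and Chalykh \cite{berestchalykh},
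which were first applied to multiarrangements in \cite{aefy}. We then show that
the basis restricts to every flat and is compatible with Euler restriction. This
replaces $m$ by a problem about $V'$ in which all multiplicities are $0$ or $1$; for
$X=V$ such a reduction goes back to Yoshinaga \cite{yoshinaga}.

Up to this point the argument is uniform. The last step is not: it uses the
Shephard--Todd classification, and in case (ii) it uses the theorem of Hoge and
R\"ohrle. So we do not obtain a new proof of that theorem, nor a case-free proof of
Theorem \ref{main}. No further machine computation is needed.

Section \ref{sect:prelim} collects the facts that we use, and Section
\ref{sect:proof} contains the proofs. Our general references are
\cite{orlikterao:book} and \cite{lehrertaylor}.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Multiarrangements}

Let $S=\BBC[V]$. For a vector space $U$, we regard $S\otimes U$ as the module of
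polynomial maps $V\to U$. In particular, $S\otimes V$ is the module of derivations
of $S$, graded by polynomial degree. We write $\doteq$ for equality up to a
non-zero scalar.

Let $\CA$ be a central arrangement in $V$, with lattice of flats $L(\CA)$, and fix
$\alpha_H\in V^*$ with kernel $H$ for $H\in\CA$. For $X\in L(\CA)$, let
$\CA_X=\{H\in\CA\mid X\subseteq H\}$ and
$\CA^X=\{X\cap H\mid H\in\CA\setminus\CA_X\}$.
For $m\colon\CA\to\BBZ_{\ge0}$, let $Q(\CA,m)=\prod_H\alpha_H^{m(H)}$ and
\[
D(\CA,m)=\{\theta\in S\otimes V\mid \alpha_H\circ\theta\in\alpha_H^{m(H)}S
\text{ for all } H\in\CA\}.
\]
The multiarrangement $(\CA,m)$ is \emph{free} if $D(\CA,m)$ is a free $S$-module. Its
\emph{exponents} are then the degrees of a homogeneous basis. Multiarrangements of
rank at most $2$ are free \cite{ziegler}. For $\CB\subseteq\CA$, let $\one_\CB$ be the
indicator function of $\CB$, so that $D(\CA,\one_\CB)=D(\CB)$ is the usual module of
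$\CB$-derivations.

The \emph{closure} $\overline N$ of a submodule $N\subseteq S\otimes U$ is the
intersection of its localizations at the primes of height one. It is compatible
with injective linear maps over the fraction field of $S$. We need the following
form of Saito's criterion.

\begin{lemma}
\label{lem:saito}
Let $\dim U=n$, let $u_i\in U^*$ be non-zero, and let $\beta_i\in V^*$ be non-zero and
pairwise non-proportional. Set
\[
M=\{f\in S\otimes U\mid u_i\circ f\in\beta_i^{\mu_i}S\text{ for all }i\},
\qquad q=\prod_i\beta_i^{\mu_i}.
\]
Then $\overline M=M$, and any $n$ elements of $M$ with determinant $\doteq q$ form a
basis of $M$. If $N\subseteq M$ is a submodule, and the determinants of $n$-tuples in
$N$ have greatest common divisor $q$, then $\overline N=M$.
\end{lemma}

\begin{proof}
Divisibility can be tested at primes of height one, so $\overline M=M$. Taking $u_i$ as
a coordinate on $U$, we see that $\beta_i^{\mu_i}$ divides the determinant of any $n$
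elements of $M$. Hence so does $q$. The other two claims follow from Cramer's rule,
applied over $S$ and over its localizations at primes of height one, respectively.
\end{proof}

Now suppose that $m$ is positive, and let $H\in\CA$ and $Y\in\CA^H$.
By \cite[Prop.~2.1]{atw}, the module $D(\CA_Y,m)$ has a homogeneous basis consisting
of constant derivations along $Y$ and two derivations $\theta_Y,\psi_Y$ in the
variables of $V/Y$, such that $\alpha_H$ divides $\psi_Y$ but not $\theta_Y$. The
\emph{Euler multiplicity} is $m^*(Y):=\deg\theta_Y$. It is again positive, and
$m^*\equiv1$ if $m\equiv1$. Every $\theta\in D(\CA,m)$ is tangent to $H$, so
$\theta|_H\in\BBC[H]\otimes H$.

\begin{lemma}
\label{lem:euler}
The module $D(\CA^H,m^*)$ is the closure of $\{\theta|_H\mid\theta\in D(\CA,m)\}$.
\end{lemma}

\begin{proof}
Let $\beta_Y\in H^*$ define $Y$. Then $\psi_Y|_H=0$ and
$\beta_Y\circ\theta_Y|_H\doteq\beta_Y^{m^*(Y)}$. As $D(\CA,m)\subseteq D(\CA_Y,m)$, all
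restrictions lie in $D(\CA^H,m^*)$.

Multiply $\theta_Y$ and a basis of $Y$ by $Q(\CA\setminus\CA_Y,m)$. This gives
elements of $D(\CA,m)$, and the determinant of their restrictions has order exactly
$m^*(Y)$ along $Y$. Likewise, a basis of $H$ multiplied by $Q(\CA\setminus\{H\},m)$
gives a determinant that is a product of powers of the $\beta_Y$. Now apply Lemma
\ref{lem:saito}.
\end{proof}

A \emph{flag} $\CF$ ending in $X$ is a chain $V=X_0\supset X_1\supset\dots\supset X_c=X$
with $X_{i+1}\in\CA^{X_i}$. Successive Euler restrictions along $\CF$ define a
multiplicity $m_\CF$ on $\CA^X$. Thus $(\CA,m)$ is hereditarily free if and only if all
$(\CA^X,m_\CF)$ are free. We may ignore the flat $X=0$.

An Euler restriction of a product is the product of an Euler restriction of one
factor with the other factor. So a product of hereditarily free multiarrangements is
hereditarily free.

\subsection{Reflection Arrangements}
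\label{ssect:refl}

Let $W\subseteq\GL(V)$ be a finite reflection group, fix an invariant Hermitian form,
and let $V^\circ$ be the complement of $\CA=\CA(W)$. By Steinberg's theorem, the
pointwise stabilizer $W_X$ of a flat $X$ is a reflection group with arrangement
$\CA_X$. For $H\in\CA$, let $s_H$ be the generator of $W_H$ with determinant
$\zeta_H=\exp(2\pi i/e_H)$. Let $\pi_{H,j}\in\BBC W_H$ be the idempotent that projects
onto the $\zeta_H^j$-eigenspace of $s_H$.

Every orbit in $\CA$ gives a linear character of $W$, which equals the determinant on
the reflections in that orbit of hyperplanes and is trivial on all other reflections
\cite[Ch.~9]{lehrertaylor}. Hence, if $\CO$ is a union of orbits, the subgroup $W_\CO$
generated by the $s_H$ with $H\in\CO$ has arrangement exactly $\CO$.

For a $W$-module $U$, the group acts on $S\otimes U$ by $(wf)(x)=wf(w^{-1}x)$. The
$S^W$-module $(S\otimes U)^W$ has a homogeneous basis of $\dim U$ elements. We denote
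the multiset of their degrees by $n(U)$. By Gutkin's theorem
\cite[Ch.~10]{lehrertaylor}, their determinant is, up to a scalar,
\begin{equation}
\label{eq:gutkin}
\prod_{H\in\CA}\alpha_H^{a_H},\qquad a_H=\sum_{j=0}^{e_H-1}j\dim\pi_{H,j}U .
\end{equation}
The multiset $n(V)$ consists of the coexponents. For $U=V^*$, a basis is given by the
differentials of basic invariants $P_1,\dots,P_\ell$, of degrees $d_1\le\dots\le d_\ell$.

A number $t$ is \emph{regular} if some $w\in W$ has an eigenvector in $V^\circ$ whose
eigenvalue is a primitive $t$-th root of unity. This holds if and only if $t$ divides as
many degrees as codegrees \cite[Ch.~11]{lehrertaylor}. If $W$ is irreducible and
well-generated, then the Coxeter number $h=d_\ell$ is regular, the coexponents are the
numbers $h+1-d_i$, and $\sum_He_H=\ell h$ \cite[Ch.~12]{lehrertaylor}. In particular, the
coexponents lie between $1$ and $h-1$.

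\section{Proof of Theorem \ref{main}}
\label{sect:proof}

From now on $W$ is irreducible. We fix a $W$-invariant function
$k\colon\CA\to\BBZ_{\ge0}$ such that
\begin{equation}
\label{eq:generic}
k(H)\not\equiv1\bmod e_H\qquad\text{for all }H\in\CA,
\end{equation}
and we set $\kappa=\frac1\ell\sum_Hk(H)$. For $m$ as in Theorem \ref{main}, we shall take
$k=m-\one_\CO$, in agreement with \eqref{eq:Ok}.

\subsection{A Basis of Constant Degree}

When $e_H$ divides $k(H)$ for all $H$, the next result is essentially contained in
\cite{berestchalykh, aefy}. We need it under the weaker hypothesis \eqref{eq:generic}.

\begin{proposition}
\label{prop:basis}
There are an irreducible $W$-module $V'$ of dimension $\ell$ and a polynomial map
$\Phi\colon V\to\Hom(V',V)$, homogeneous of degree $\kappa$, such that:
\begin{itemize}
\item[(a)] $\Phi(wx)=w\Phi(x)w^{-1}$ for all $w\in W$;
\item[(b)] each $s_H$ acts on $V'$ as a reflection with eigenvalue $\zeta_H^{1-k(H)}$;
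\item[(c)] $\det\Phi\doteq Q(\CA,k)$, and $f\mapsto\Phi f$ is an isomorphism
$S\otimes V'\to D(\CA,k)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $D=D(\CA,k)$. Let $c_H$ be the residue of $1-k(H)$ modulo $e_H$. It is non-zero by
\eqref{eq:generic}. Put $\pi_H=\pi_{H,c_H}$.

\emph{Step 1: operators that lower the degree.}
Fix $H$, and choose coordinates with $x_1=\alpha_H$ and with $x_2,\dots,x_\ell$ invariant
under $s_H$. For $g\in\BBC[x_2,\dots,x_\ell]$, the derivation $x_1^ag\,\partial_i$ is an
eigenvector of $s_H$. The eigenvalue is $\zeta_H^{1-a}$ if $i=1$, and $\zeta_H^{-a}$ if
$i>1$.

Let $\theta\in D$. As $D$ is $W$-stable, $\pi_{H,j}\theta\in D$ for all $j$. If
$j\ne0$, the last $\ell-1$ components of $\pi_{H,j}\theta$ are divisible by $x_1$. If
$j\ne c_H$, the first one is divisible by $x_1^{k(H)+1}$. Therefore
\begin{equation}
\label{eq:lower}
\alpha_H^{-1}\pi_{H,j}\theta\in D\qquad\text{for } j\ne0,c_H .
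\end{equation}
Similarly, $k(H)\alpha_H^{-1}\pi_H\theta$ is polynomial and satisfies the conditions that
define $D$ at all hyperplanes other than $H$. We claim that, for $\xi\in V$,
\begin{equation}
\label{eq:dunkl}
\partial_\xi\theta-\sum_{H\in\CA}k(H)\frac{\alpha_H(\xi)}{\alpha_H}\,\pi_H\theta\ \in\ D .
\end{equation}
To check the condition at $H$, we may assume $k(H)>0$. Write
$\alpha_H\circ\theta=\alpha_H^{k(H)}g$. Then $\alpha_H\circ\pi_H\theta=\alpha_H^{k(H)}g_0$,
where $g_0$ is the $W_H$-invariant part of $g$. Modulo $\alpha_H^{k(H)}$, the
$\alpha_H$-component of \eqref{eq:dunkl} is
$k(H)\alpha_H(\xi)\alpha_H^{k(H)-1}(g-g_0)$. This is zero modulo $\alpha_H^{k(H)}$, because
$\alpha_H$ divides $g-g_0$.

Let $V'$ be an irreducible submodule of the lowest non-zero graded piece of $D$, and
define $\Phi(x)u=u(x)$ for $u\in V'$. Then (a) holds. The expressions \eqref{eq:lower} and
\eqref{eq:dunkl} vanish for $\theta\in V'$. Hence $s_H=(1-\pi_H)+\zeta_H^{c_H}\pi_H$ on $V'$,
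and
\begin{equation}
\label{eq:kz}
d\Phi=\Phi\,\Omega,\qquad\text{where}\quad
\Omega=\sum_{H\in\CA}k(H)\,\pi_H\frac{d\alpha_H}{\alpha_H}
\end{equation}
takes values in the endomorphisms of $V'$.

\emph{Step 2: the solutions of $d\varphi=\varphi\Omega$.}
For a flat $Y$ of codimension $2$, the element $\sum_{H\in\CA_Y}k(H)\pi_H$ is central in
$\BBC W_Y$. So this system is integrable on $V^\circ$, by Kohno's criterion; see
\cite[\S4]{bmr}. Note also that $w^*\Omega=w\Omega w^{-1}$ for $w\in W$.

Fix $H$, and drop the index $H$ from $s_H,\zeta_H,\pi_H,c_H$. Let $x_0\in H$ lie on no other
hyperplane, and let $0\ne v\in H^\perp$. On the line $x_0+tv$ we have
\[
\Omega=\Big(\frac Rt+\sum_{a\ge0}\Gamma_at^a\Big)dt,\qquad R=k(H)\pi,\qquad
s\Gamma_as^{-1}=\zeta^{a+1}\Gamma_a .
\]
We look for a fundamental solution $t^RF(t)$, where $F(t)=\sum_{a\ge0}F_at^a$ with $F_0=1$ and
$sF_as^{-1}=\zeta^aF_a$. The equations are
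\[
aF_a+RF_a-F_aR=\sum_{b<a}F_b\Gamma_{a-1-b}\qquad(a\ge1).
\]
By induction, the right hand side lies in the $\zeta^a$-eigenspace of conjugation by $s$. The
operator on the left preserves this eigenspace. It has a kernel only for $a=k(H)$, and the kernel
then consists of the matrices $(1-\pi)B\pi$. On these, conjugation by $s$ has the eigenvalue
$\zeta^{-c}=\zeta^{k(H)-1}\ne\zeta^{k(H)}$. So the equations can be solved. The series $F$
converges, being a formal solution of a linear system with a simple pole
\cite[Ch.~4]{coddingtonlevinson}.

Thus every solution is single-valued and holomorphic near $t=0$ on each such line. Loops around
the hyperplanes generate $\pi_1(V^\circ)$, so the monodromy is trivial. The solutions extend over
the smooth points of the union of the hyperplanes, and then to $V$ by Hartogs' theorem. The
contraction of $\Omega$ with the Euler derivation is the central element $\sum_Hk(H)\pi_H$, which
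is a scalar on $V'$. Hence all solutions are homogeneous polynomials of the same degree.

\emph{Step 3: $\Phi$ is a fundamental solution.}
Let $\Sigma$ be the space of solutions $\varphi\colon V\to(V')^*$. It is a $W$-module under
$(w\varphi)(x)=\varphi(w^{-1}x)w^{-1}$. Evaluation gives an equivariant homogeneous polynomial map
$\Psi\colon V\to\Hom(V',\Sigma^*)$, whose values on $V^\circ$ are invertible. By \eqref{eq:kz},
$\beta\mapsto\beta\circ\Phi$ is a non-zero $W$-map $V^*\to\Sigma$. Its dual is a surjection
$\tau\colon\Sigma^*\to V$ with $\Phi=\tau\Psi$. Choose a $W$-equivariant projection $P$ of
$\Sigma^*$ with kernel $\ker\tau$.

On the line in Step 2 we have $\Psi(x_0+tv)=Ct^RF(t)$ for an isomorphism
$C\colon V'\to\Sigma^*$. Replace $t$ by $\zeta t$, and use the equivariance of $\Psi$ together with
$F(\zeta t)=sF(t)s^{-1}$. This yields
\begin{equation}
\label{eq:C}
C^{-1}sC=\zeta^Rs=(1-\pi)+\zeta\pi .
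\end{equation}
So $C^{-1}PC$ commutes with $\pi$, and $\Psi^{-1}P\Psi=F^{-1}C^{-1}PCF$ is holomorphic at $t=0$. The
rational map $\Psi^{-1}P\Psi$ therefore has no poles. It is homogeneous of degree $0$, hence
constant, and it commutes with $W$. By Schur's lemma it is a scalar. As $P\ne0$, we get $P=1$, and
$\tau$ is an isomorphism.

Now $\dim V'=\ell$, and \eqref{eq:C} shows that $\pi_H$ has rank one on $V'$. This proves (b).
Moreover, $\det\Phi$ has order $k(H)$ along $H$ and has no zero on $V^\circ$. So
$\det\Phi\doteq Q(\CA,k)$, and $\Phi$ has degree $\kappa$. Lemma \ref{lem:saito} gives (c).
\end{proof}

\subsection{Restriction to Flats}

For a flat $X$, let $X'=(V')^{W_X}$. For $x\in X$, the map $\Phi(x)$ commutes with $W_X$. So $\Phi$
restricts to a polynomial map
\[
\Phi_X\colon X\to\Hom(X',X).
\]
For a flat $Z$, decompose $V=Z\oplus V_1\oplus\dots\oplus V_n$ and $W_Z=W_1\times\dots\times W_n$,
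where $W_i$ is an irreducible reflection group on $V_i$. If $Z\in\CA^X$, then $X$ is a flat of the
product arrangement $\CA_Z$. Hence $X=Z\oplus L$ for a line $L$ contained in a single summand
$V_j$. We define a multiplicity $k_X$ on $\CA^X$ by
\[
k_X(Z):=\frac1{\dim V_j}\sum_{H\in\CA(W_j)}k(H).
\]
It is an integer, by Proposition \ref{prop:basis} for $W_j$, and $k_V=k$. For
$\CB\subseteq\CA^X$, let
\[
E_X(\CB):=\{f\in\BBC[X]\otimes X'\mid f(Z)\subseteq Z'\text{ for all }Z\in\CB\}.
\]

\begin{proposition}
\label{prop:flat}
For every flat $X$ we have $\dim X'=\dim X$ and $\det\Phi_X\doteq Q(\CA^X,k_X)$. For every
$\CB\subseteq\CA^X$, multiplication by $\Phi_X$ is an isomorphism
\[
E_X(\CB)\longrightarrow D(\CA^X,k_X+\one_\CB)
\]
that raises degrees by $\kappa$.
\end{proposition}

\begin{proof}
Let $Z$ be a flat. Proposition \ref{prop:basis} for the factors $W_i$ gives modules $V_i'$ and maps
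$\Phi_i$. Put
\[
U=Z\oplus V_1'\oplus\dots\oplus V_n',\qquad
\Phi^Z=\id_Z\oplus\Phi_1\oplus\dots\oplus\Phi_n .
\]
Then $\Phi^Z$ maps $S\otimes U$ isomorphically onto $D(\CA_Z,k)$. This module contains $D(\CA,k)$, so
\[
\Phi=\Phi^Z\,\Theta
\]
for a $W_Z$-equivariant polynomial map $\Theta\colon V\to\Hom(V',U)$, and
$\det\Theta\doteq Q(\CA\setminus\CA_Z,k)$.

Call $z\in Z$ general if it lies on no hyperplane outside $\CA_Z$. For such $z$, the map $\Theta(z)$ is an
isomorphism of $W_Z$-modules. The $V_i'$ are irreducible and non-trivial, so $U^{W_Z}=Z$. Hence
$\dim Z'=\dim Z$, and $\Phi_Z(z)=\Theta(z)|_{Z'}$ is invertible. This holds for every flat $Z$. In
particular, $\det\Phi_X$ can vanish only on the members of $\CA^X$.

Now let $Z\in\CA^X$ be defined by $\beta\in X^*$, and write $X=Z\oplus L$ with $L\subseteq V_j$. The
space $U^{W_X}\cong X'$ has dimension $\dim Z+1$, and $W_X$ contains $W_i$ for $i\ne j$. So
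$U^{W_X}=Z\oplus L'$ for a line $L'\subseteq V_j'$. Over $X$, the map $\Theta$ restricts to
$\Theta_X\colon X\to\Hom(X',Z\oplus L')$. At a general $z\in Z$, the map $\Theta_X(z)$ is invertible and
sends $Z'$ onto $Z$.

Over $X$, the restriction of $\Phi^Z$ to $Z\oplus L'$ is the sum of $\id_Z$ and a map $L'\to L$. The
latter depends only on the coordinate $\beta$ of $L$, and is homogeneous of degree $k_X(Z)$. It is
non-zero, since $\det\Phi_X\ne0$. Consequently, $\det\Phi_X$ has order $k_X(Z)$ along $Z$. Moreover, for
$f\in\BBC[X]\otimes X'$,
\begin{equation}
\label{eq:order}
\beta\circ\Phi_Xf\ \doteq\ \beta^{k_X(Z)}\cdot(\text{the $L'$-component of }\Theta_Xf).
\end{equation}
By Lemma \ref{lem:saito}, $\Phi_X$ maps $\BBC[X]\otimes X'$ isomorphically onto $D(\CA^X,k_X)$. Finally,
the last factor in \eqref{eq:order} vanishes on $Z$ if and only if $f(Z)\subseteq Z'$.
\end{proof}

Let $\av_Z$ denote averaging over $W_Z$. It projects $V$ onto $Z$, and $V'$ onto $Z'$. For $Z\in\CA^X$
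and a submodule $N\subseteq\BBC[X]\otimes X'$, let
\[
\rho_Z(N):=\overline{\{\av_Z\circ f|_Z\mid f\in N\}}\ \subseteq\ \BBC[Z]\otimes Z'.
\]

\begin{proposition}
\label{prop:transport}
Let $\CB\subseteq\CA$, and suppose that $m=k+\one_\CB$ is positive. For a flag
$\CF=(X_0,\dots,X_c)$ ending in $X$, set $E_\CF:=\rho_{X_c}\cdots\rho_{X_1}(E_V(\CB))$. Then
\[
D(\CA^X,m_\CF)=\Phi_X\,E_\CF .
\]
In particular, $(\CA^X,m_\CF)$ is free if and only if $E_\CF$ is free. In that case its exponents are
obtained by adding $\kappa$ to the degrees of a homogeneous basis of $E_\CF$.
\end{proposition}

\begin{proof}
For $c=0$ this is Proposition \ref{prop:flat}. Suppose that it holds for $\CF$, and let $Z\in\CA^X$. For
$f\in E_\CF$, the derivation $\theta=\Phi_Xf$ is tangent to $Z$. So for $z\in Z$ we have
\[
\theta(z)=\av_Z\theta(z)=\Phi(z)\av_Zf(z)=\Phi_Z(z)\av_Zf(z).
\]
As $\det\Phi_Z\ne0$, multiplication by $\Phi_Z$ commutes with taking closures. By Lemma \ref{lem:euler},
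the module of the Euler restriction to $Z$ is therefore $\Phi_Z\,\rho_Z(E_\CF)$.
\end{proof}

Now let $m$ be as in Theorem \ref{main}. We take $k=m-\one_\CO$, which satisfies \eqref{eq:generic}, and
we put $E=E_V(\CO)$.

\begin{lemma}
\label{lem:free}
Every $S^{W_\CO}$-basis of $(S\otimes V')^{W_\CO}$ is an $S$-basis of $E$. In particular, $(\CA,m)$ is free.
\end{lemma}

\begin{proof}
A $W_\CO$-equivariant map sends $H$ into $H'$ for every $H\in\CO$, so it lies in $E$. For $H\in\CO$ we have
$k(H)\equiv0\bmod e_H$. Hence $s_H$ acts on $V'$ as a reflection with eigenvalue $\zeta_H$. By
\eqref{eq:gutkin} for $W_\CO$, the basis has determinant $\doteq\prod_{H\in\CO}\alpha_H$. Now use Lemma
\ref{lem:saito}.
\end{proof}

This proves Theorem \ref{main} for $\ell\le3$. For $\ell\ge4$, we have to identify $V'$ and to compute the
modules $E_\CF$.

\subsection{The Module $V'$}

\begin{lemma}
\label{lem:twist}
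Suppose that $e_H$ divides $k(H)$ for all $H\in\CA$.
\begin{itemize}
\item[(a)] Let $W$ be well-generated. If the multiset of coexponents modulo $h$ is stable under adding
$\kappa$, then $V'\cong V$. This applies if $k(H)=je_H$ for a constant $j$, and it applies to $W=F_4$.
\item[(b)] Let $W=G_{31}$ and $k=2j$. Then $V'\cong V$ if $j$ is even, and $V'\cong V^*$ if $j$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be regular, and let $wx=\eta x$ with $x\in V^\circ$ and $\eta$ a primitive $t$-th root of unity. By
\eqref{eq:gutkin}, the values at $x$ of a homogeneous basis of $(S\otimes U)^W$ form a basis of $U$. So the
eigenvalues of $w$ on $U$ are the $\eta^n$ with $n\in n(U)$. Since $w\Phi(x)=\eta^\kappa\Phi(x)w$, we get the
following congruences of multisets:
\begin{equation}
\label{eq:springer}
n(V')\equiv n(V)-\kappa,\qquad n((V')^*)\equiv\kappa-n(V)\pmod t .
\end{equation}
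By \eqref{eq:gutkin}, the elements of $n(V')$ add up to $|\CA|$, as do those of $n(V)$. Note also that if $U$
is irreducible and $1\in n(U)$, then $U\cong V$.

(a) Take $t=h$. The elements of $n(V')$ are non-negative, their least residues are the coexponents, and
they have the same sum as the coexponents. So $n(V')=n(V)$, which contains $1$. If $k(H)=je_H$, then
$\kappa=jh$. For $F_4$, there are two orbits of $12$ hyperplanes and $k$ is even, so $6$ divides $\kappa$.
Here $h=12$ and $n(V)=\{1,5,7,11\}$, so the hypothesis holds.

(b) The degrees of $G_{31}$ are $8,12,20,24$, and $n(V)=\{1,13,17,29\}$. Hence $20$ and $24$ are regular.
There are $60$ hyperplanes, all with $e_H=2$, and $\kappa=30j$. Let $U=V'$ if $j$ is even, and $U=(V')^*$ if
$j$ is odd. In both cases, the elements of $n(U)$ add up to $60$, and \eqref{eq:springer} gives
\[
n(U)\equiv\{1,5,13,17\}\pmod{24},\qquad n(U)\equiv\{1,9,13,17\}\pmod{20}.
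\]
By the first congruence, $n(U)$ arises from $\{1,5,13,17\}$ by adding $24$ to exactly one element. By the
second, that element is $5$. So $1\in n(U)$, and $U\cong V$.
\end{proof}

\subsection{The Groups of Rank at Least Four}

Let $\ell\ge4$. By the classification, and by our convention on $G(r,p,\ell)$, one of the following holds:
$W$ is well-generated and transitive on $\CA$; or $W$ is $F_4$, $G_{31}$, or $G(r,1,\ell)$ with $r\ge2$. The
groups in the first class are $\mathfrak S_{\ell+1}$, $G(r,r,\ell)$, $H_4$, $E_6$, $E_7$, $E_8$, $G_{29}$,
$G_{32}$, $G_{33}$ and $G_{34}$. As $G_{31}$ is also transitive on $\CA$, cases (i)--(v) of Theorem
\ref{exponents} cover all possibilities.

We show in each case that $E_\CF$ is free and depends only on $X$, provided that $\dim X\ge3$, and we find
its degrees. By Proposition \ref{prop:transport}, this proves Theorems \ref{main} and \ref{exponents}.

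\emph{Case} (i). If $\CO=\varnothing$, then $E=S\otimes V'$. So $E_\CF=\BBC[X]\otimes X'$, and $m_\CF=k_X$.

\emph{Case} (ii). Here $V'\cong V$. For $G(r,1,\ell)$ this follows from the description of $V'$ in case (v)
below, and for the other groups it follows from Lemma \ref{lem:twist}. Identifying $V'$ with $V$, we have
$X'=X$ and $E=D(\CA)$. Lemma \ref{lem:euler} for the constant multiplicity $1$ gives
$E_\CF=D(\CA^X)=E_X(\CA^X)$. This module is free by \cite{hogeroehrle}, and $m_\CF=k_X+1$.

\emph{Case} (iii). By Lemmas \ref{lem:twist} and \ref{lem:free}, we have $V'=V^*$, and $E$ has the basis
$dP_1,\dots,dP_4$, of degrees $7,11,19,23$. Let $H\in\CA$. We identify $H'$ with $H^*$, so that $\av_H$ is
the restriction of linear forms. Then $\rho_H(E)$ is the closure of the module generated by the
$d(P_i|_H)$.

The group $G_{31}$ has $360$, $320$ and $30$ flats of codimension $2$, with stabilizers $A_1\times A_1$,
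$A_2$ and $G(4,2,2)$, respectively \cite[App.~C]{orlikterao:book}. These flats lie on $2$, $3$ and $6$
hyperplanes. So $H$ contains $12$, $16$ and $3$ of them. The smallest degree $\delta_Z$ of $W_Z$ on $Z^\perp$
is $2$, $2$ and $4$, respectively.

For $Z\in\CA^H$, let $\beta_Z\in H^*$ define $Z$, and let $0\ne v_Z\in H\cap Z^\perp$. Since $P_i$ is
$W_Z$-invariant, $P_i(z+tv_Z)\equiv P_i(z)\bmod t^{\delta_Z}$ for $z\in Z$. Hence all four $d(P_i|_H)$ lie in
\[
M=\{f\in\BBC[H]\otimes H^*\mid f(v_Z)\in\beta_Z^{\delta_Z-1}\BBC[H]\text{ for all }Z\in\CA^H\}.
\]
For this module, the polynomial $q$ of Lemma \ref{lem:saito} has degree $12+16+9=37=7+11+19$.

By \cite[\S3]{springer}, the common zero set of $P_1,P_2,P_3$ is the union of the eigenspaces of the elements
of $W$ for a primitive $24$-th root of unity. The maximal such eigenspaces are lines, and they are conjugate
under $W$. As $24$ is regular, they meet $H$ only in $0$. So the restrictions of $P_1,P_2,P_3$ to $H$ are
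algebraically independent. Their Jacobian is thus non-zero, of degree $37$, and divisible by $q$. By Lemma
\ref{lem:saito}, their differentials form a basis of $M$. Hence $\rho_H(E)=M$ is free, with degrees $7,11,19$.

\emph{Case} (iv). By Lemma \ref{lem:twist}, $V'=V$ and $E=D(\CO)$. Whichever orbit $\CO$ is, there are
orthonormal coordinates in which $\CO=\{x_i=\pm x_j\}$ is of type $D_4$, and $x_4=0$ belongs to the other
orbit. Then $E$ has the basis
\[
\sum_ix_i\partial_i,\qquad\sum_ix_i^3\partial_i,\qquad\sum_ix_i^5\partial_i,\qquad
\sum_i\frac{x_1x_2x_3x_4}{x_i}\,\partial_i .
\]
For $H\in\CO$, Lemma \ref{lem:euler} gives $\rho_H(E)=D(\CO^H)$. This is free with exponents $\{1,3,3\}$
\cite{orlikterao:coxeter}. For $H\notin\CO$, we may assume that $H$ is given by $x_4=0$, so that $\av_H$
deletes the last component. The fourth basis element is sent to $0$. The first three are sent to the standard
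basis for the arrangement of type $B_3$. So $\rho_H(E)$ is free, with degrees $1,3,5$.

\emph{Case} (v). The coordinate hyperplanes belong to $\CO$ if and only if $\lambda=r$, and the other
hyperplanes do if and only if $b$ is odd. Put $c=r-\lambda$ if $\lambda<r$, and $c=1$ if $\lambda=r$. Let
$t_i\in W$ multiply the $i$-th coordinate by $\zeta=\exp(2\pi\sqrt{-1}/r)$. By Proposition \ref{prop:basis},
$t_i$ acts on $V'$ as a reflection with eigenvalue $\zeta^c$. Let $L_i$ be its root line.

The $t_i$ commute, and $\mathfrak S_\ell$ permutes them doubly transitively. So the $L_i$ are either all
equal or pairwise orthogonal. As $V'$ is irreducible, the latter holds, and $V'=\bigoplus_iL_i$. A
transposition exchanges two of the $L_i$. Being a reflection on $V'$, it fixes the others pointwise. Hence
$V'$ has a basis in which every monomial matrix $w\in W$ acts as the matrix obtained by raising its entries
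to the $c$-th power.

Let $f_1,\dots,f_\ell$ be the components of $f\in S\otimes V'$, and put $g_i=x_i^{r-c}f_i$. If $H$ is given by
$x_i=\eta x_j$, then $H'$ is given by $f_i=\eta^cf_j$. On $H$, this is equivalent to $g_i=g_j$. In terms of
$g=(g_1,\dots,g_\ell)$, the module $E$ is therefore defined by the conditions
\[
g_i\in x_i^\lambda S,\qquad\text{and, if $b$ is odd,}\qquad g_i-g_j\in(x_i^r-x_j^r)S .
\]
A direct calculation gives $\kappa-(r-c)=\sigma$. So $\deg\Phi f=\sigma+\deg g$ for homogeneous $f$.

On a flat $X$ of dimension $d$, the coordinates that do not vanish fall into $d$ classes of proportional
ones, of sizes $n_1,\dots,n_d$. Choose a representative $y_i$ of each class. For $f\in\BBC[X]\otimes X'$, the
function $g_j$ depends only on the class of $x_j$. So we may describe $f$ by a $d$-tuple, again denoted by
$(g_1,\dots,g_d)$. The hyperplanes $Z\in\CA^X$ are of two kinds. If $Z$ is $y_i=\eta y_j$, then
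$f\mapsto\av_Z\circ f|_Z$ replaces $g_i$ and $g_j$ by the single entry $(n_ig_i+n_jg_j)/(n_i+n_j)$. If $Z$ is
$y_i=0$, it deletes $g_i$.

If $b$ is even, it follows at once that $E_\CF=\bigoplus_iy_i^\lambda\BBC[X]$. This gives the exponents
$\sigma+\lambda$.

Let $b$ be odd. For $\lambda_1,\dots,\lambda_d\in\{1,\dots,r\}$, consider the module
\[
M(\lambda_1,\dots,\lambda_d)=\{g\in\BBC[y_1,\dots,y_d]^d\mid
y_i^{\lambda_i}\text{ divides }g_i,\ \ y_i^r-y_j^r\text{ divides }g_i-g_j\}.
\]
It contains the elements
\[
\gamma_0=\Big(\prod_iy_i^{\lambda_i}\Big)(1,\dots,1),\qquad
\gamma_s=(y_1^{sr},\dots,y_d^{sr})\quad(1\le s\le d-1).
\]
Their determinant is $\pm\Delta_d\prod_iy_i^{\lambda_i}$, where $\Delta_d=\prod_{i<j\le d}(y_i^r-y_j^r)$. So they
form a basis, by Lemma \ref{lem:saito}. We compute the two kinds of restriction of this module. Up to
renumbering, $Z$ is $y_d=0$ or $y_d=\eta y_{d-1}$.

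If $Z$ is $y_d=0$, then $\gamma_0$ is sent to $0$. The images of $\gamma_1,\dots,\gamma_{d-1}$ have
determinant $\pm\Delta_{d-1}\prod_{i<d}y_i^r$. So they form a basis of $M(r,\dots,r)$.

If $Z$ is $y_d=\eta y_{d-1}$, then $g_d=g_{d-1}$ on $Z$, and the images of all $\gamma_s$ lie in
\[
M':=M(\lambda_1,\dots,\lambda_{d-2},\min(r,\lambda_{d-1}+\lambda_d)).
\]
Up to scalars, the images of $\gamma_1,\dots,\gamma_{d-1}$ and those of $\gamma_0,\dots,\gamma_{d-2}$ have the
determinants
\[
\Delta_{d-1}\prod_{i<d}y_i^r\qquad\text{and}\qquad
\Delta_{d-1}\,y_{d-1}^{\lambda_{d-1}+\lambda_d}\prod_{i<d-1}y_i^{\lambda_i}.
\]
Their greatest common divisor is the polynomial $q$ of $M'$. By Lemma \ref{lem:saito}, the closure of the
image is $M'$.

Since $E=M(\lambda,\dots,\lambda)$, induction along $\CF$ shows that $E_\CF=M(\lambda_1,\dots,\lambda_d)$, with
the $\lambda_i$ as in Theorem \ref{exponents}(v). The degrees of the $\gamma_s$ give the stated exponents.

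This completes the proof of Theorems \ref{main} and \ref{exponents}. \qed

\subsection{Multiplicities That Are Not Invariant}

Let $W$ be irreducible and well-generated. Let $h_X$ denote the multiplicity $k_X$ obtained from $k(H)=e_H$.
Thus $h_X(Z)$ is the Coxeter number of the unique irreducible factor of $W_Z$ that acts non-trivially on $X$.
Proposition \ref{prop:flat} and Lemma \ref{lem:twist}(a) have the following consequence. It extends to all
flats a result that is due, for $X=V$, to Abe and Yoshinaga \cite{abeyoshinaga} in the real case; see also
\cite{yoshinaga, hmrs}.

\begin{corollary}
\label{cor:shift}
Let $X$ be a flat, $\CB\subseteq\CA^X$ and $j\ge0$. Then $D(\CA^X,jh_X+\one_\CB)$ is isomorphic to $D(\CB)$,
with degrees raised by $jh$. In particular, $(\CA^X,jh_X+\one_\CB)$ is free if and only if $\CB$ is free.
\end{corollary}

Finally, we show that the invariance of $m$ in Theorem \ref{main} cannot be replaced by freeness.

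\begin{example}
\label{ex:d4}
Let $\CA$ be of type $D_4$. Let $\CB$ be obtained from $\CA$ by removing the hyperplanes $x_1+x_2=0$ and
$x_1+x_3=0$ of the two highest roots. Then $\CB$ is an ideal subarrangement, so it is free with exponents
$\{1,3,3,3\}$ by \cite{abcht}. By Corollary \ref{cor:shift}, the positive multiplicity $m=2+\one_\CB$ is free,
with exponents $\{7,9,9,9\}$.

Let $H\in\CB$ be given by $x_2=x_3$. Then $\CB^H$ has the defining polynomial
\[
x_2(x_1-x_2)(x_1^2-x_4^2)(x_2^2-x_4^2).
\]
It has three triple lines and six double lines, so its Poincar\'e polynomial is $(1+t)(1+5t+7t^2)$. By Terao's
factorization theorem \cite[Thm.~4.137]{orlikterao:book}, $\CB^H$ is not free. Lemma \ref{lem:euler} gives
$\rho_H(D(\CB))=D(\CB^H)$. So, by Proposition \ref{prop:transport}, the Euler restriction $(\CA^H,m^*)$ is not
free.
\end{example}

\end{document}
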